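# Special Lagrangian Fibrations with $T^{n-2}$ Symmetry.

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

A torus of symmetries turns the search for a special Lagrangian fibration on an almost Calabi–Yau $n$-fold into a problem on its symplectic quotients. Gross [9] and Goldstein [7] used a torus of dimension $n-1$. The quotients are then curves, and the fibres can be written down. Thus Theorem 2.4 of [9] gives a proper special Lagrangian torus fibration of
$$\{\chi=z-1\}\subseteq Y\times{\bf C}^*,$$
where $Y$ is a toric Calabi–Yau manifold with a toric Kähler form and $\chi$ is the character cutting out its toric boundary.

We extend that theorem to a torus of dimension $n-2$. The function $z-1$ is replaced by a Laurent polynomial in two variables, and we allow several equations $\chi_j=h_j(z_1,z_2)$, with toric factors of any dimensions $n_j$. Under four hypotheses listed in §1, we construct a proper special Lagrangian torus fibration, singular fibres included, provided that
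$${1\over n_j}+{1\over n_k}\ge{1\over2}$$
whenever the curves $h_j=0$ and $h_k=0$ meet. This covers a single equation in every dimension, and any number of equations if $n\le8$. The inequality is sharp. For each pair of dimensions violating it, and so for each $n\ge9$, we give an example which satisfies the four hypotheses and has no such fibration.

The first case is the threefold $xy=h(z_1,z_2)$. In §4 of [9], Gross conjectured that it is fibred, suggested pseudo-holomorphic curves for the non-singular quotients, and identified the singular quotient as the difficulty. Joyce [13] constructed $S^1$-invariant fibrations of open subsets of flat ${\bf C}^3$, and Beard [3] extended the non-singular part of his analysis to flat ${\bf C}^n$. Abouzaid, Auroux and Katzarkov [1] constructed Lagrangian fibrations on conic bundles without the special condition. Yuan [18] showed that some hypothesis at infinity is needed even on $({\bf C}^*)^2$. The equality cases $(4,4)$ and $(3,6)$ above correspond to Joyce's observation [15] that the Harvey–Lawson cone fails to be rigid exactly in dimensions 8 and 9.

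In §2 we construct the smooth fibres, following Gross's suggestion. In §3 we reduce the theorem to showing that limits of these fibres cannot touch. The inequality enters in §4, where it forces the links of invariant special Lagrangian cones to link positively. The main estimate is in §5, and the counterexamples are in §6.

## §1. The Construction.

Put $Z=({\bf C}^*)^2$, $\Omega_Z=-d\log z_1\wedge d\log z_2$, ${\rm Log}=(\log|z_1|,\log|z_2|)$ and ${\bf T}_b={\rm Log}^{-1}(b)$. Then $\int_{{\bf T}_b}\Omega_Z=4\pi^2$. We write $dd^c={i\over2}\partial\bar\partial$, and call the positive multiples of $dd^c|{\rm Log}|^2$ *flat*.

Let $Y_1,\dots,Y_r$ be non-singular toric Calabi–Yau manifolds as in [9], §2, of dimensions $n_j\ge2$. Let $\chi_j$ be the function on $Y_j$ which is the product of the coordinates in each toric chart ${\bf C}^{n_j}$. Let $h_j$ be Laurent polynomials defining smooth curves $C_j\subseteq Z$, such that $C=\sum C_j$ is reduced with normal crossings. Set
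$${\cal X}=\{\chi_j=h_j(z),\ j=1,\dots,r\}\subseteq Y_1\times\cdots\times Y_r\times Z,$$
with projection $\pi$ to $Z$. This is a manifold of dimension $n=2+\sum(n_j-1)$. The compact subtori preserving the $\chi_j$ give an action of $T=T^{n-2}$. Contraction with a basis of generating vector fields takes a unique holomorphic $n$-form $\Omega$ to $\pi^*\Omega_Z$, and $\Omega$ is nowhere zero.

Around any orbit there are holomorphic coordinates $(x,y,\tau)\in{\bf C}^p\times{\bf C}^q\times({\bf C}^*)^l$ such that the orbit is $\{x=y=0,\ |\tau_k|=1\}$, the functions
$$w_1=x_1\cdots x_p,\qquad w_2=y_1\cdots y_q$$
are coordinates on $Z$, and $T$ is the group of diagonal rotations preserving $w_1$ and $w_2$. To find them, include among $w_1,w_2$ those $h_j$ which vanish on the orbit, and absorb the non-zero toric coordinates into $x_1$ and $y_1$. We call such coordinates a *chart*, and $(p,q)$ the *type* of the orbit. The free orbits have type $(1,1)$. An orbit with $p,q\ge2$ is a *crossing*. It lies over some $C_j\cap C_k$, with $p\le n_j$ and $q\le n_k$.

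Let $X\subseteq{\cal X}$ be an invariant open set, with an invariant Kähler form $\omega$ and moment map $\mu$. We suppose that $(\mu,\pi)$ induces a homeomorphism $X/T\to P\times Z$, with $P\subseteq{\bf R}^{n-2}$ open. For regular $c\in P$, the reduced form $\omega_c$ is then a Kähler form on $Z$. By [9], Theorem 1.2, special Lagrangian surfaces for $\omega_c,\Omega_Z$ lift to special Lagrangian submanifolds of $X$. Our hypotheses are as follows.

**(H1)** For each compact $P'\subseteq P$, on a neighbourhood of fixed radius of $\mu^{-1}(P')$, the curvature and $|\nabla\log|\Omega||$ are bounded, and the injectivity radius and $|\Omega|$ are bounded away from zero.

**(H2)** The forms $\omega_c$ are exact.

**(H3)** No period of $\Omega_Z$ on $H_2(Z,C;{\bf Z})$ lies in the real interval $(0,4\pi^2)$.

**(H4)** Each crossing has a chart in which $\omega$ and $\Omega$ are invariant under $R_\theta:(x_1,y_1)\mapsto(e^{i\theta}x_1,e^{-i\theta}y_1)$.

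**Theorem 1.1.** *Assume (H1)–(H4), and that $1/n_j+1/n_k\ge1/2$ whenever $j\ne k$ and $C_j\cap C_k\ne\emptyset$. Then there is a continuous proper surjection*
$$f=(\mu,b):X\to P\times{\bf R}^2$$
*whose fibres are supports of special Lagrangian integral cycles. In each fibre the free orbits form a connected dense smooth submanifold. Over the regular values of $\mu$, the map $f$ is a smooth $T^n$-bundle.*

*Remark 1.2.* (1) The inequality is automatic for $n\le8$, since $n_j+n_k\le n$. If $r=1$, both it and (H4) are vacuous. The case $h_1=z_1-1$ is the product of ${\bf C}^*$ with the manifold of [9], Theorem 2.4.

(2) Hypothesis (H2) is necessary. Hypothesis (H3) prevents a fibre from breaking into pieces. It holds for $r=1$ and $h_1=1+z_1+z_2$, as ${\bf T}_0$ then generates $H_2(Z,C)$. It also holds for very general $h_1$ with a given two-dimensional Newton polygon. Indeed, the derivatives of a period in the coefficients of $h_1$ are integrals of the forms $z^\alpha h_1^{-k}\Omega_Z$ over a tube around the boundary of the class. These forms span $H^2(Z\setminus C)$ by [2], so only multiples of ${\bf T}_0$ have constant period.

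(3) We do not know whether (H3) and (H4) can be dropped. As in [9], no metric is required to be Ricci-flat. We make no claim for the particular form written down in §4 of [9], which need not satisfy (H1).

*Example 1.3.* Take $Y_j={\bf C}^{n_j}$, with coordinates $x^{(j)}$. Suppose that in a smooth toric compactification of $Z$, the closure of $C$ together with the boundary has normal crossings. Let $m_j>0$ be smooth on $Z$ and equal outside a compact set to $(\sum|z^\alpha|^2)^{1/2}$, summed over the monomials of $h_j$. Let $\omega_Z$ be a Kähler form which is flat outside a compact set, and put
$$\omega=\pi^*\omega_Z+\epsilon\,dd^c\sum_j m_j^{-2/n_j}|x^{(j)}|^2,\qquad X=\{|\mu|<\epsilon\}.\tag{1.1}$$
The terms of the sum are bounded on $X$, independently of $\epsilon$. After rescaling the $x^{(j)}$ by constants, the parts of $X$ over unit balls of $Z$ form a precompact family. So for small $\epsilon$ the form $\omega$ is Kähler and satisfies (H1). It satisfies (H2) since it has an invariant potential and the regular level sets are trivial $T$-bundles.

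## §2. The Smooth Fibres.

Given a Kähler form $\omega$ on $Z$, the special Lagrangian surfaces are the holomorphic curves of an almost complex structure $J$ compatible with ${\rm Re}\,\Omega_Z$, and $c_1(J)=0$. On such a surface ${\rm Re}\,\Omega_Z=W\,dA$, where $W=|\Omega_Z|$. A normal vector field $V$ satisfies
$$\iota(V){\rm Im}\,\Omega_Z=\pm W*\iota(V)\omega.\tag{2.1}$$
Infinitesimal deformations are therefore closed forms $du=\iota(V)\omega$ for which $dv=W*du$ is closed too. In other words $u$ is harmonic for
$$\Delta=W^{-1}{\rm div}(W\nabla\,\cdot\,).$$
If $du\ne0$, its zeros are isolated and of negative index. So on a torus it has no zeros, and $(u,v)$ is a diffeomorphism from the universal cover to ${\bf R}^2$.

The form $\lambda=\log|z_2|\,d\arg z_1-\log|z_1|\,d\arg z_2$ identifies $(Z,{\rm Im}\,\Omega_Z)$ with $T^*T^2$. The *flux* of a special Lagrangian torus homologous to ${\bf T}_0$ is the $b\in{\bf R}^2$ such that $\lambda$ has the same periods on it as on ${\bf T}_b$.

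**Proposition 2.1.** *Suppose $\omega$ is flat outside a compact set. Then each point of $Z$ lies on a unique compact connected special Lagrangian surface. It is a torus isotopic to ${\bf T}_0$, and the flux $Z\to{\bf R}^2$ is a smooth bundle with these tori as fibres. If $L,L'$ are fibres for two such forms, with fluxes $b,b'$, then the translates $e^{-b}L$ and $e^{-b'}L'$ intersect.*

Proof. Join a flat form to $\omega$ by a segment $\omega^s$, constant outside a compact set. Let ${\cal M}$ be the space of pairs $(s,L)$, with $L$ an embedded $J^s$-holomorphic torus homologous to ${\bf T}_0$. The intersection form of $Z$ is zero, so distinct irreducible closed curves are disjoint. The tori ${\bf T}_b$ with $|b|$ large therefore confine all the others to a compact set.

There are no holomorphic spheres, and $4\pi^2$ is the least positive area of a closed curve. So a Gromov limit of our tori is a simple torus, which is embedded by the adjunction formula [16]. Hence the universal family over ${\cal M}$ maps properly and injectively to $[0,1]\times Z$.

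By McLean's theorem with parameters ([17]; [15], §2), ${\cal M}\to[0,1]$ is a submersion whose fibres have tangent spaces $H^1(L,{\bf R})$. As infinitesimal deformations have no zeros, our map to $[0,1]\times Z$ is a local diffeomorphism, and so a diffeomorphism. The derivative of the flux is $[dv]$. So the flux is a local diffeomorphism from the space of tori to ${\bf R}^2$. It is the identity near infinity, and so is a diffeomorphism.

Finally, $e^{-b}L$ and $e^{-b'}L'$ are joined to the zero section by exact Lagrangian isotopies. Such Lagrangians in a cotangent bundle intersect [8]. $\bullet$

**Lemma 2.2.** *Let $c_i\to c_*\in P$, with $c_i$ regular, and let $R>0$. There are Kähler forms $\omega_i=dd^c\Psi_i$ on $Z$, flat outside a compact set and equal to $\omega_{c_i}$ where $|{\rm Log}|<R$, such that*
$$\sup_Z|d\Psi_i-d\Psi_j|_{\omega_i+\omega_j}\to0\quad\hbox{as } i,j\to\infty.$$

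Proof. It suffices to find $\Psi_i$, independent of $i$ outside a compact set, with the following property.

$(*)$ The $\Psi_i$ converge locally uniformly, and near each $o\in Z$ there is a smooth 1-form $\alpha$ with $|d\Psi_i-\alpha|_{\omega_i}(z)\to0$ as $z\to o$ and $i\to\infty$.

Take a chart at the orbit over $(c_*,o)$ and an invariant potential $\varphi$ for $\omega$. Subtracting a pluriharmonic function, we may assume $d\varphi=0$ on the orbit. For $c$ near $c_*$ there are constants $a_j,a'_j,a''_k$, tending to zero with $c-c_*$ and satisfying $\min a_j=\min a'_j=0$, such that
$$\varphi_c=\varphi-\sum a_j\log|x_j|^2-\sum a'_j\log|y_j|^2-\sum a''_k\log|\tau_k|^2$$
is critical along the complexified orbits at points of $\mu^{-1}(c)$. Its restriction to $\mu^{-1}(c)$ is a potential for $\omega_c$, whose differential has norm $|d\varphi_c|_\omega$.

Write $\varphi$ as a smooth function of the squared moduli of the coordinates and of $w_1,w_2$. If $p\ge2$, its derivative $\varphi_j$ with respect to $|x_j|^2$ is positive. If, say, $a_1=0$, then on the level set
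$$a_j=\varphi_j|x_j|^2-\varphi_1|x_1|^2\lesssim|x_j|^2 .$$
Hence $a_j/|x_j|$ and $a_j\log|x_j|$ tend to zero, and likewise for $y$. So these local potentials satisfy $(*)$ at $o$, with $\alpha=0$.

The local potentials differ by pluriharmonic functions, which converge smoothly. Patch them by a partition of unity. The resulting errors in $\omega_{c_i}$ converge smoothly and are exact by (H2). On the Stein domain $|{\rm Log}|<R+3$ they thus have smoothly convergent potentials. The $\omega_{c_i}$ are bounded below there by a fixed Kähler form, so we obtain potentials satisfying $(*)$ on this domain.

Now take their regularized maximum with $A(|{\rm Log}|^2-(R+1)^2)$, for $A$ large, and use the latter function beyond $|{\rm Log}|=R+2$. This preserves $(*)$. Indeed, the new differential is a convex combination of the two differentials with uniformly convergent coefficients, and the new form dominates the same combination of the two forms. $\bullet$

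**Corollary 2.3.** *The conclusions of Proposition 2.1 hold for the forms $\omega_c$ with $c$ regular. Write $L_{c,b}$ for the fibres. As $c$ ranges over the regular points of a compact subset of $P$, a set of fibres has bounded flux if and only if they all meet some compact set. They then all lie in a compact set.*

Proof. Apply Proposition 2.1 to the forms of Lemma 2.2. The part of a fibre in $|{\rm Log}|<R$ lifts to a special Lagrangian submanifold of $X$, with mean curvature $(\nabla\log|\Omega|)^\perp$. By (H1), its volume and mean curvature are bounded independently of $R$. By the monotonicity formula, a fibre meeting a given compact set stays in a compact set independent of $R$. For large $R$ it is therefore special Lagrangian for $\omega_c$. The rest follows because the fibre of flux $b$ meets ${\bf T}_b$. $\bullet$

By (H2) and the Duistermaat–Heckman formula, the $T$-bundle $\mu^{-1}(c)\to Z$ is trivial. So the $L_{c,b}$ lift to $n$-tori. This defines $f$ over the regular values of $\mu$, where it is smooth by McLean's theorem.

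## §3. Limits of Smooth Fibres.

Fix $c_*\in P$ and regular values $c_i\to c_*$. Let $\Gamma\subseteq C$ be the image of the non-free orbits in $\mu^{-1}(c_*)$. In a chart it consists of $\{w_1=0\}$ if $p\ge2$, together with $\{w_2=0\}$ if $q\ge2$. Off $\Gamma$ the forms $\omega_{c_i}$ converge smoothly.

**Lemma 3.1.** *Consider a family of fibres $L$ and balls $B$ centred at points $z\in L$. Suppose that, after rescaling the Kähler forms and $\Omega_Z$ by constants, the $B$ form a $C^\infty$-precompact family of unit balls in which $L$ has bounded area. Then there are conformal embeddings $\Phi$ of the unit disc in $L\cap B$, with $\Phi(0)=z$, such that:*

*(1) every sequence of the $\Phi$ subconverges smoothly on compact sets to a non-constant map;*

*(2) for any non-zero infinitesimal deformations $du$ of the fibres, the forms $\Phi^*du/|\Phi^*du(0)|$ subconverge smoothly to a nowhere vanishing form.*

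Proof. Fix a small $\epsilon$. By monotonicity and the coarea formula, some sphere about $z$ of radius between $\epsilon$ and $2\epsilon$ cuts $L$ transversely in curves of length $O(\epsilon)$. Take the component of $z$ inside this sphere. Since $\pi_1(L)$ injects into $\pi_1(Z)$, filling in its holes gives a disc in $L$ with boundary on the sphere. By Stokes' theorem, ${\rm Re}\,\Omega_Z$ has integral $O(\epsilon^2)$ on this disc. By monotonicity the disc stays within $O(\epsilon)$ of $z$.

Let $\Phi$ uniformize the disc. The maps $\Phi$ have small energy, so they subconverge. If the limit were constant, all radial segments in an arbitrarily thin annulus at the boundary would eventually have images of length at least $\epsilon/2$. This contradicts the energy bound, and proves (1).

Normalize $W(z)=1$. Then $(u,v)\circ\Phi$ is an injective, uniformly quasiconformal solution of $dv=W*du$. Such maps, normalized by translation and scaling, subconverge to an injective solution. The convergence is smooth by ellipticity, and an injective solution has no critical points. This proves (2). $\bullet$

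**Proposition 3.2.** *Let $b_i\to b_*$, and suppose $L_{c_i,b_i}\to L$ in the Hausdorff sense.*

*(1) $L\setminus\Gamma$ is a connected smooth surface, dense in $L$. The convergence to it is smooth, with multiplicity one.*

*(2) $L$ determines $b_*$.*

*(3) If $c_i'\to c_*$ are other regular values, then $L_{c'_i,b_i}\to L$.*

Proof. The lifts of the fibres are calibrated for a metric conformal to that of $X$. So they subconverge to a special Lagrangian integral cycle, with convergence of supports and mass. This cycle has no mass on $\pi^{-1}(C)$, since a Lagrangian plane lies in no complex hyperplane. Thus $L\setminus\Gamma$ is dense in $L$. By Lemma 3.1 it is a $J$-holomorphic curve with multiplicities, and ${\rm Re}\,\Omega_Z$ has integral $4\pi^2$ on it.

In a chart, norms with respect to $\omega_c$ can be computed in $X$. This gives, uniformly in $c$,
$$|w_j|\lesssim|dw_j|\lesssim1,\qquad W\approx|dw_1||dw_2|.\tag{3.1}$$
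Let $g_\delta:Z\to Z$ collapse a $\delta$-neighbourhood of $\Gamma$ radially onto $\Gamma$. We take it to be the identity outside a $2\delta$-neighbourhood, and to act on $w_1$ and $w_2$ separately near nodes. By (3.1), $|g_\delta^*\Omega_Z|\lesssim W$ on $L$, uniformly in $\delta$.

For an irreducible component $D$ of $L\setminus\Gamma$, the integral $\int_Dg_\delta^*\Omega_Z$ is the period of the class of $D$ in $H_2(Z,\Gamma;{\bf Z})$. By dominated convergence it equals $\int_D\Omega_Z\in(0,4\pi^2]$. So by (H3) there is one component, of multiplicity one. By positivity of intersections [16], a simple limit of embedded discs is embedded, and limits of disjoint discs have no isolated intersections. This proves (1).

The flux is given by the integrals of the 2-forms $\lambda\wedge d\arg z_j$. As $C$ has no compact component, we can change these by exact forms so that their pull-backs to $C$ vanish. By (3.1) they are then $O(W)$. No mass is lost along $\Gamma$, so their integrals pass to the limit. This proves (2).

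For (3), apply Lemma 2.2 to the two sequences interleaved, with $R$ large. We get $\omega_i'-\omega_i=d\beta_i$ with $\epsilon_i=\sup|\beta_i|_{\omega_i+\omega'_i}\to0$. Let $V$ be the normal velocity of the fibre of flux $b_i$ for $\omega^s=\omega_i+s\,d\beta_i$. On this fibre $\iota(V)\omega^s+\beta_i$ is closed and $\iota(V){\rm Im}\,\Omega_Z$ is exact. Their wedge product has integral zero. By (2.1) and the Cauchy–Schwarz inequality,
$$\int|V|^2\,{\rm Re}\,\Omega_Z\le\int|\beta_i|^2_{\omega^s}\,{\rm Re}\,\Omega_Z\le{4\pi^2\epsilon_i^2\over\min(s,1-s)}.$$
The square root of the right side has integral $O(\epsilon_i)$ over $s$. So the two sequences have the same limit as currents off $\Gamma$, and (3) follows from (1). $\bullet$

The next result is proved in §5.

**Theorem 3.3.** *Under the hypotheses of Theorem 1.1, if $L_{c_i,b_i}\to L$ and $L_{c_i,b_i'}\to L'$, then $L$ and $L'$ are equal or disjoint.*

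Proof of Theorem 1.1. Consider two limits of $L_{c,b}$ as $(c,b)\to(c_*,b_*)$. By Proposition 3.2(3) we may obtain both from the same sequence $c_i$. They intersect by the last assertion of Proposition 2.1, so they are equal. Call this limit $L_{c_*,b_*}$.

By Proposition 3.2(2) and Theorem 3.3, the sets $L_{c_*,b_*}$ for different $b_*$ are disjoint. By Corollary 2.3 they cover $Z$. This extends $b$ to $P\times Z$. It has closed graph and is locally bounded, so it is continuous. Corollary 2.3 shows that $f$ is proper, and Proposition 3.2 describes its fibres. $\bullet$

## §4. Invariant Cones.

Consider flat ${\bf C}^p\times{\bf C}^q$ with $(p,q)\ne(1,1)$, and put $\rho^2=|x|^2+|y|^2$ and $\kappa=pq/(p+q)$. On the zero level of the moment map, $|x_j|=r_1$ and $|y_j|=r_2$ for all $j$. Write $w_1=r_1^pe^{i\theta_1}$ and $w_2=r_2^qe^{i\theta_2}$. The reduced forms are
$$r_1dr_1\wedge d\theta_1+r_2dr_2\wedge d\theta_2\qquad\hbox{and}\qquad i\,dw_1\wedge dw_2 .$$
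The quotient is a cone over $S^3=\{pr_1^2+qr_2^2=1\}$. Put $s=\log(r_1/r_2)$ and $\phi=\theta_1+\theta_2$. Contracting with the radial field shows that the oriented links of special Lagrangian cones follow the flow
$$\dot\theta_1=r_2^2\cos\phi,\qquad\dot\theta_2=-r_1^2\cos\phi,\qquad\dot s=(\sin\phi)/pq.$$
This is a form of the equation studied in [4] and [11]. It preserves $I={\rm Re}\,w_1w_2\in[-I_0,I_0]$.

The extreme values of $I$ are attained on the closed orbits $\gamma_\pm=\{s=0,\ e^{i\phi}=\pm1\}$, which give the Harvey–Lawson cones [10]. On $I=0$ the trajectories are arcs. These join up uniquely into the disjoint circles $w_1\in e^{i\alpha}{\bf R}$, $w_2\in ie^{-i\alpha}{\bf R}$, which we also count as closed orbits.

For $0<I<I_0$ the point $\eta=-s+i\phi$ circles the origin anticlockwise. Let $\Theta(I)$ be the increase of $\theta_1$ in one revolution. Linearizing gives $\Theta\to\Theta_0=\pi\sqrt{2\kappa}$ as $I\to I_0$. The symmetry $(w_1,w_2)\mapsto(\bar w_1,-\bar w_2)$ deals with $I<0$.

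**Lemma 4.1.** *We have $\Theta<\Theta_0$, and $\Theta_0-\Theta\gtrsim I_0-I$ near $I_0$.*

Proof. Since $q\dot\theta_1-p\dot\theta_2=\cos\phi$, we have $\Theta=\kappa\oint\cot\phi\,ds$. Put $\xi=p(p+q)r_1^2-p\in(-p,q)$ and
$$Q=(r_1^pr_2^q/I_0)^2=(1+\xi/p)^p(1-\xi/q)^q.$$
Then $dQ/ds=-2\xi Q$, and $\cos^2\phi=Q_0/Q$ with $Q_0=(I/I_0)^2$. Let $a=(1/p-1/q)/3$, so that $1+a\xi>0$. The inequality $1+t\le e^t$ gives, for $\xi\ne0$,
$$-{\kappa\over\xi}{dQ\over d\xi}=(1+\xi/p)^{p-1}(1-\xi/q)^{q-1}<(1+a\xi)^{-3}.\tag{4.1}$$
Integrating from $0$ gives $2\kappa(1-Q)<(1/\xi+a)^{-2}$. So the two values $\xi_-<0<\xi_+$ belonging to a given $Q$ satisfy $1/\xi_+-1/\xi_-<2/\sqrt{2\kappa(1-Q)}$. Therefore
$$\Theta=\kappa\int_{Q_0}^1\Bigl({1\over\xi_+}-{1\over\xi_-}\Bigr)\sqrt{Q_0\over Q-Q_0}\,{dQ\over Q}<\sqrt{2\kappa}\int_{Q_0}^1{\sqrt{Q_0}\,dQ\over Q\sqrt{(1-Q)(Q-Q_0)}}=\pi\sqrt{2\kappa}.$$
Near $0$ the two sides of (4.1) differ by at least a positive multiple of $\xi^2$. This gives the second claim. $\bullet$

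**Proposition 4.2.** *If $1/p+1/q\ge1/2$, then any two distinct closed orbits have positive linking number.*

Proof. Put $e_j=r_je^{i\theta_j}$. The linking numbers $\ell_+$ and $\ell_-$ of a loop with $\gamma_+$ and $\gamma_-$ are the winding numbers of $e_2-\bar e_1$ and $e_1+\bar e_2$. We have $\ell_-(\gamma_+)=\ell_+(\gamma_-)=1$, and an orbit with $I=0$ has $\ell_\pm=1$.

Suppose a closed orbit with $0<I<I_0$ makes $m$ turns in $\theta_1$ and $k$ turns in $\eta$. Then $\ell_-=m$ and $\ell_+=k-m$. Since $\kappa\le2$, Lemma 4.1 gives $m/k=\Theta/2\pi<1$. So both numbers are positive, and by symmetry this holds for $I<0$ as well.

The other level sets of $I$ are tori separating $\gamma_+$ from $\gamma_-$. Hence distinct orbits with $I(\gamma)\ge I(\gamma')$ have linking number $\ell_-(\gamma)\ell_+(\gamma')>0$. $\bullet$

## §5. The Singular Fibres.

We now prove Theorem 3.3. Suppose $L\ne L'$. By Proposition 3.2 and positivity of intersections, they are disjoint off $\Gamma$. Assume that they meet at $o\in\Gamma$.

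Take a chart over $(c_*,o)$ and reduce by the freely acting factor $T^l$. This leaves a smoothly convergent sequence of Kähler forms near the origin of ${\bf C}^{p+q}$. After a diagonal change of coordinates, the limit structure is tangent at the origin to the model of §4. For an invariant function $H$, the operator $\Delta$ of a fibre is
$$\Delta H={\rm tr}_\Lambda\nabla^2H+O(|\nabla H|),\tag{5.1}$$
where $\Lambda$ is the tangent space of the lifted fibre. Recall that the trace of a Hermitian form on a Lagrangian plane is half its full trace.

A tangent cone of the lift of $L$ has finite density and no mass on $\{w_1w_2=0\}$. So its reduced link is a finite sum of closed trajectories and arcs, with positive multiplicities. For a suitable small radius and then large $i$, the link of $L_{c_i,b_i}$ lies near this sum and has these multiplicities as its degrees. So the sum is a cycle, and hence a sum of closed orbits, to which the link is homologous in a small neighbourhood.

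The links of disjoint fibres have linking number zero. By Proposition 4.2, tangent cones of $L$ and $L'$ along a common sequence of radii must therefore share an orbit. We shall show that this is impossible.

Choose a small disc $\Sigma$ disjoint from $L'$ and transverse to $L\setminus\Gamma$ at its centre $0$. Any limit of fibres at the levels $c_i$ which contains $0$ equals $L$. So if $\Sigma$ is small and $i$ is large, each fibre meeting $\Sigma$ does so once, uniformly transversely. This defines a map $F$ from the union of these fibres to $\Sigma\subseteq{\bf R}^2$.

Join $L_{c_i,b_i}$ to $L_{c_i,b_i'}$ by paths shrinking to $o$. Replacing the second fibre by one through a suitable point of the path, we may assume that $|F|=\delta$ on it, for a fixed small $\delta>0$. On the first fibre $F\to0$. From now on all fibres meet $\Sigma$.

On each fibre let $du_1,du_2$ be the deformations which move $F$ along the coordinate axes. Then $U=(u_1,u_2)$ is a local coordinate system. Write $\nabla_UH$ for the gradient of $H$ in these coordinates. Up to sign, it is the derivative of $F$ along the Hamiltonian vector field of $H$. Since $u_1,u_2$ are harmonic, $\Delta$ has no first order terms in these coordinates. The classical gradient maximum principle in two variables ([6], Ch. 12) gives:

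$(**)$ *If $H$ is harmonic on a compact domain in a fibre, then $|\nabla_UH|$ attains its maximum on the boundary.*

Lemma 3.1 provides a disc $D_z$ through each point $z$ of a fibre away from $\Gamma$. Near $o$, in a conical region avoiding $\Gamma$, we take the radius of the ball to be a small multiple of $\rho(z)$. The area bound comes from monotonicity for the lifted fibres. Here and below we work where $\rho\ge\rho_*$, with $i$ large depending on $\rho_*$. No constant depends on $\rho_*$.

Let $N(z)$ be the norm of the inverse of $d(U\circ\Phi)$ at $0$. Lemma 3.1 and interior elliptic estimates give
$$|dF|(z)\lesssim\rho N(z),\qquad\sup_{{1\over2}D_z}|\nabla_Ug|\lesssim N(z)\sup_{D_z}\bigl(|g|+\rho^2|\Delta g|\bigr).\tag{5.2}$$
On compact subsets of $Z\setminus\Gamma$, the function $N$ is bounded. This follows by applying Lemma 3.1(2) along a chain of discs starting at $\Sigma$, since all limit fibres are connected off $\Gamma$.

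**Proposition 5.1.** *Suppose the orbit over $o$ has type $(p,1)$. For small $\epsilon>0$ there is $\rho_0>0$ such that $N\lesssim\rho^{-2}$ on*
$${\cal C}=\{|x|\ge\epsilon|y|,\ \rho_*\le\rho\le\rho_0\}.$$
*If $H$ is smooth and invariant with $|\Delta H|\lesssim\rho+\rho_*$ near $o$, then $|\nabla_UH|\lesssim1$ on ${\cal C}$. These estimates hold at every smooth point $o$ of $\Gamma$, locally uniformly.*

Proof. Fix a fibre and let $M$ be the supremum of $\rho^2N$ over its points in ${\cal C}$. Constants depending on $\rho_0$ are written $A(\rho_0)$.

Let $H$ be smooth and invariant, cut off away from $o$, with $|\Delta H|\lesssim(\rho+\rho_*)^{k-2}$, where $k=2$ or $3$. Fix a small $\rho_1$, and take $\rho_0\ll\epsilon\rho_1$. For $\rho_*\le R\le\rho_1$ put $\sigma=(|y|^2+R^2)^{1/2}$. Choose thin neighbourhoods ${\cal N}'\subseteq{\cal N}$ of $\Gamma$ which are given by
$$|x|<\epsilon\sigma\qquad\hbox{and}\qquad|x|<2\epsilon\sigma$$
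where $|y|\le\rho_1$. Elsewhere their boundaries are to stay a definite distance from $\Gamma$ and from each other.

On the part of the fibre in ${\cal N}$, let $\tilde H$ be the harmonic function with the same boundary values as $H$. It is bounded by $\sup|H|$. By (5.1), $\Delta|x|^2$ is close to $2p$. So $\psi=\sigma^{k-2}(8\epsilon^2\sigma^2-|x|^2)$ satisfies
$$\psi\approx\sigma^k,\qquad\Delta\psi\le-\sigma^{k-2}$$
on ${\cal N}\cap\{|y|\le\rho_1\}$, if $\epsilon$ is small. Using a large multiple of $\psi$ as a barrier gives
$$|H-\tilde H|\lesssim\sigma^k.\tag{5.3}$$

Put $e_H(z)=\sup_{{1\over2}D_z}|\nabla_UH|$. Given $z\in{\cal C}$, take $R=4\rho(z)/\epsilon$. Then $D_z\subseteq{\cal N}'$, and $D_{z'}\subseteq{\cal N}$ for $z'\in\partial{\cal N}'$. Such a point $z'$ either lies in ${\cal C}$ with $\rho(z')\ge4\rho(z)$, or has distance from $\Gamma$ bounded below in terms of $\rho_0$.

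Apply $(**)$ to $\tilde H$ on ${\cal N}'$. Then apply (5.2) and (5.3) to $H-\tilde H$, both at $z$ and at the boundary point $z'$ where the maximum occurs. According to the position of $z'$, we get
$$e_H(z)\le e_H(z')+O(M\rho(z')^{k-2})\qquad\hbox{or}\qquad e_H(z)\le A(\rho_0)+O(M\rho(z)^{k-2}).$$
Iterate this, noting that $\rho$ at least quadruples at each step. The result is
$$e_H\le A(\rho_0)+O(M\rho_0)\quad(k=3),\qquad e_H\le A(\rho_0)+O(M|\log\rho|)\quad(k=2).\tag{5.4}$$
By (5.1), the first estimate applies to $H_0=|x|^2/p-|y|^2$, and the second to the real and imaginary parts of $y$.

We claim that for small $\rho_0$,
$$\rho^2N\lesssim e_{H_0}+\rho\,e_y\quad\hbox{on }{\cal C}.\tag{5.5}$$
If not, take a sequence of counterexamples with $\rho\to0$, and rescale. The discs converge to a non-constant disc in the model of §4. Rotate $U$ so that $du_1\perp du_2$ and $|\Phi^*du_2|=1/N$ at the centre. By Lemma 3.1(2), the separately normalized functions $u_1,u_2$ converge to coordinates near the centre.

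The failure of (5.5) says that in the limit $y$ and $H_0$ do not depend on the second coordinate. At immersed points the limit surface is thus tangent to $\partial/\partial\theta_1$. Being Lagrangian, it then has $|x|$ constant. This contradicts $\Delta|x|^2=2p$.

Together, (5.4) and (5.5) give $M\le A(\rho_0)+O(M\rho_0|\log\rho_0|)$. For small $\rho_0$ this bounds $M$. The second assertion then follows from (5.4). $\bullet$

This proves Theorem 3.3 when $o$ is a smooth point of $\Gamma$. Indeed, $|dF|\lesssim1/\rho$ on ${\cal C}$. So well inside ${\cal C}$ the two fibres stay at distance $\gtrsim\delta\rho$ from each other. Every closed orbit has a point with $s=0$, so the tangent cones share no orbit.

From now on the orbit over $o$ is a crossing.

**Lemma 5.2.** *For small $\theta$, the sets $R_\theta L$ and $L'$ meet only at $o$ in a fixed neighbourhood of $o$.*

Proof. Let $H$ be the Hamiltonian of $R_\theta$, cut off outside the chart. By (H4) it is harmonic on all fibres near $o$. Choose a small circle around $o$ on each branch of $\Gamma$. Define ${\cal N}'\subseteq{\cal N}$ and $\tilde H$ as before, but with the neighbourhoods narrowing along these circles. That is, near the circle $|w_2|=r$ on $\{w_1=0\}$ use
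$$\sigma=((|w_2|-r)^2+R^2)^{1/2},$$
and similarly on the other branch. We let ${\cal N}'$ contain a neighbourhood $B$ of $o$ independent of $R$.

The same barrier gives $|H-\tilde H|\lesssim\sigma^3$ near the circles. By the maximum principle, $|H-\tilde H|\lesssim R^3$ on $B$. Proposition 5.1, applied at points of $\Gamma$ near the circles, shows that $N\lesssim\sigma^{-2}$ and $|\nabla_UH|\lesssim1$ on the nearby part of $\partial{\cal N}'$. By (5.2) and $(**)$, $|\nabla_U\tilde H|\lesssim1$ on ${\cal N}'$, uniformly in $R$. Letting $R\to0$, we find a constant $A$ such that
$$|F\circ R_\theta-F|\le A|\theta|$$
on any compact subset of $B\setminus\Gamma$ for large $i$, as long as $F$ remains defined along the rotation.

Suppose $A|\theta|<\delta$, $z\in L$ and $R_\theta z\in L'$, with $z\ne o$ in $B$. Choose $z_i\to z$ slowly enough that the estimate holds along the rotation of $z_i$. By the cases of Theorem 3.3 already proved, the fibres through $z_i$ and $R_\theta z_i$ converge to $L$ and $L'$. Then $\delta\le A|\theta|$, a contradiction. $\bullet$

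Thus the links of $R_\theta L_{c_i,b_i}$ and $L_{c_i,b_i'}$ on a small sphere still have linking number zero for large $i$. Only the orbits $\gamma_\pm$ are invariant under all rotations. So for generic small $\theta$, the tangent cones of $R_\theta L$ and $L'$ share no orbit other than these. By Proposition 4.2, the next lemma and its analogue for $\gamma_-$ make the linking number positive. This contradiction proves Theorem 3.3.

**Lemma 5.3.** *If both tangent cones contain $\gamma_+$, then on small spheres the parts of $R_\theta L$ and $L'$ near $\gamma_+$ have positive linking number.*

Proof. By Lemma 4.1, closed orbits of bounded length cannot accumulate on $\gamma_+$, since only finitely many ratios $m/k=\Theta/2\pi$ could occur. So in a thin conical neighbourhood of $\gamma_+$, each of our two surfaces converges to the cone over $\gamma_+$ as $t=-\log r_2\to\infty$.

By Lemma 3.1, the translates of each surface in $t$ subconverge to branched covers of this cylinder, of bounded degree. Each branch point lowers the Euler characteristic. Compact pieces of our surfaces embed in a torus, so branching occurs in only finitely many unit intervals of $t$. For large $t$, each surface is therefore a union of graphs $\eta(t,\theta_1)$ over finite covers of the cylinder, with $\eta\to0$ smoothly.

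The linearization of the model equations at $\eta=0$ is
$$\partial_ts=2s+\partial_{\theta_1}\phi,\qquad\partial_t\phi=(p+q)\phi-pq\,\partial_{\theta_1}s.$$
On an $m$-fold cover, a separated solution with winding number $k$ has size $e^{\lambda t}$, where
$$(\lambda-2)(\lambda-p-q)=pq\,(k/m)^2.\tag{5.6}$$
The smaller root occurs for $k>0$, the larger for $k<0$, and both for $k=0$.

We now argue as in [12]. Let $\zeta\not\equiv0$ be the difference of two $J$-holomorphic graphs tending to zero, on a common $m$-fold cover. It solves a linear system whose coefficients converge to those above. In a suitable frame and conformal coordinate, $|\bar\partial\zeta|\lesssim|\zeta|$. So $\zeta=e^gh$, where $h$ is holomorphic and $g$ has bounded oscillation on segments of the cylinder of unit length. As $\zeta$ is bounded, $h$ is meromorphic at the puncture. Hence for large $t$ the function $\zeta$ has no zeros, and $|\zeta|$ varies by a bounded factor on unit segments.

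Let $k$ be the winding number of $\zeta$. Its normalized translates subconverge to nowhere vanishing finite sums of separated solutions. The terms which dominate at the two ends both have winding number $k$, and so all terms do. Since $\zeta\to0$, it follows that $k>0$ and
$$|\zeta|=e^{(\lambda+o(1))t},$$
where $\lambda\le0$ is the smaller root of (5.6). Therefore $k/m\ge\sqrt{2/\kappa}$, with equality exactly when $\lambda=0$.

A pair of sheets contributes a positive multiple of $k-m$ to the linking number. This proves the lemma if $\kappa<2$.

If $\kappa=2$, it is enough to show that each graph decays exponentially, since differences then have $\lambda<0$. (Without our symmetry, slower convergence to these cones does occur [5].) By (H4) there is an $R_\theta$-invariant $J$-holomorphic graph with $\eta=O(e^{-t})$. It is cut out by the Hamiltonians of $R_\theta$ for $\omega_{c_*}$ and ${\rm Im}\,\Omega_Z$. Comparing with it, a graph $D$ which does not decay exponentially has $|\eta|=e^{o(t)}$ and $k=m$.

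Put $a=I_0-I\approx|\eta|^2$. Let $\vartheta$ be an angle on the $\eta$-plane with $d\theta_1=(\Theta/2\pi)d\vartheta$ along the flow. The 2-form
$$\varpi=da\wedge\Bigl({\Theta\over2\pi}d\vartheta-d\theta_1\Bigr)$$
is smooth and closed, and its kernel is tangent to the model cones. So it is non-negative on the complex lines of the model. As $J$ differs from the model by $O(e^{-t})$, we have $\varpi|_D\ge-O(e^{-t})$ in the cylindrical metric.

For large $t_1$, choose a regular value $a_1=e^{o(t_1)}$ of $a|_D$ which is less than all its values on $t\le t_1$. By Stokes' theorem and Lemma 4.1, with $\Theta_0=2\pi$,
$$-O(e^{-t_1})\le\int_{D\cap\{a<a_1\}}\varpi=\int_0^{a_1}(k\Theta-2\pi m)\,da\le-\epsilon_0a_1^2$$
for a constant $\epsilon_0>0$. This is false for large $t_1$. $\bullet$

## §6. Examples in Dimension Nine and Above.

Let $p,q\ge2$ and $n=p+q$. Take ${\cal X}\subseteq{\bf C}^p\times{\bf C}^q\times Z$ to be given by
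$$x_1\cdots x_p=h_1=z_1+z_2-1,\qquad y_1\cdots y_q=h_2=z_1^{-1}+z_2^{-1}-1.$$

**Theorem 6.1.** *There is an open set $X\subseteq{\cal X}$ with a Kähler form as in §1, satisfying (H1)–(H4), with the following property if $1/p+1/q<1/2$. Let $f$ be a continuous map from $X$ to a Hausdorff space, and suppose that those fibres which are compact smooth special Lagrangian submanifolds have dense union. Then some fibre contains a manifold of dimension $n+2$.*

So $X$ has a special Lagrangian torus fibration if and only if $1/p+1/q\ge1/2$. No invariance of $f$ is assumed. The choice $(p,q)=(4,n-4)$ gives a counterexample for each $n\ge9$.

Proof. The involution $\sigma(z)=1/\bar z$ fixes ${\bf T}_0$, exchanges $C_1$ and $C_2$, and satisfies $\sigma^*\Omega_Z=\bar\Omega_Z$. The two curves meet transversely at $o_\pm=(e^{\pm\pi i/3},e^{\mp\pi i/3})$. These are also their only points on ${\bf T}_0$.

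Each map $H_1(C_j,\{o_\pm\})\to H_1(Z,\{o_\pm\})$ is an isomorphism, and $\sigma$ acts trivially on the target. So $H_2(Z,C)$ is generated by ${\bf T}_0$ and classes $S-\sigma S$, where $S$ is swept out by retracting to ${\bf T}_0$ a relative cycle in $(C_1,\{o_\pm\})$. The latter classes have imaginary periods, so (H3) holds.

Near $o_\pm$ write $\Omega_Z=\pm iG\,dh_1\wedge dh_2$, with $G>0$ on ${\bf T}_0$. Define $g$ by $g^2=\int_0^12tG(th_1,th_2)\,dt$, and put $w_j=gh_j$. Then $\Omega_Z=\pm i\,dw_1\wedge dw_2$ and $\sigma(w_1,w_2)=(\bar w_2,\bar w_1)$.

There is a Kähler form $\omega_Z$, flat outside a compact set, with $\sigma^*\omega_Z=-\omega_Z$ and $\omega_Z=dd^c|w|^2$ near $o_\pm$. To construct it, add a cut-off of $\log|w|^2$ to the potential of a large flat form. Take the regularized maximum with $|w|^2-B$ near $o_\pm$, for $B$ large, and average under $\sigma$.

In Example 1.3 take $m_1=m_2=1/|g|$ near $o_\pm$, and put $\nu_j=|h_j|/m_j$. Let $\beta$ be a cut-off function which vanishes near $0$ and equals $1$ beyond a small number $\delta$. Subtract from (1.1) the pull-back of the smooth form
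$$\epsilon\,dd^c\bigl(p\,\beta(\nu_1)\nu_1^{2/p}+q\,\beta(\nu_2)\nu_2^{2/q}\bigr).$$
For small $\epsilon$ the result $\omega$ is Kähler and satisfies (H1) and (H2). Multiplying $x$ and $y$ by $g^{1/p}$ and $g^{1/q}$ shows that it satisfies (H4).

The reduced form $\omega_0$ equals $\omega_Z$ where $\nu_1,\nu_2\ge\delta$. Near $o_\pm$ it is
$$d\bigl(A_1(|w_1|)\,d\arg w_1+A_2(|w_2|)\,d\arg w_2\bigr),$$
where $A_1,A_2$ increase from zero and agree beyond $\delta$. Replace ${\bf T}_0$ near $o_\pm$ by
$$\{w_1w_2\ge0,\ A_1(|w_1|)=A_2(|w_2|)\}.$$
We obtain a topological torus $L_0$, which meets $C$ only at $o_\pm$ and is special Lagrangian elsewhere. Its lift $\hat L_0$ has two isolated conical singularities, at the fixed points $\hat o_\pm$. Both are modelled on the Harvey–Lawson cone.

The $T$-invariant eigenfunctions on the link of this cone are $e^{ik\arg w_1}$, with eigenvalues $k^2pq$. So the invariant homogeneous harmonic functions on the cone have degrees $\lambda$ with
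$$\lambda(\lambda+n-2)=k^2pq.$$
Now assume $1/p+1/q<1/2$, that is, $pq>2n$. Then for $\alpha$ slightly greater than $2$, the only such degree in $(2-n,\alpha]$ is $0$.

We use Joyce's Lagrangian neighbourhoods and weighted spaces for conical singularities [14], [15], restricted to invariant functions. Consider graphs over $\hat L_0$ of the forms $\alpha_0+du$. Here $\alpha_0$ ranges over a two-dimensional space of closed forms which represent $H^1(L_0,{\bf R})$ and vanish near $o_\pm$. The function $u$ is a constant plus a term of weight $\rho^\alpha$ near each singular point.

The special Lagrangian equation takes values in the functions of weight $\rho^{\alpha-2}$ with integral zero. Its linearization in $u$ is $\Delta$. By the Fredholm theory of [14], each homogeneous harmonic function of degree in $(0,\alpha)$ contributes one dimension to the cokernel, and there is no other cokernel. There are no invariant ones, so $\Delta$ is onto, and its kernel is the constants. The implicit function theorem gives a two-parameter family of invariant special Lagrangians $\hat L_a$.

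All of them pass through $\hat o_\pm$. They therefore lie in $\mu^{-1}(0)$, and their images $L_a$ meet $C$ only at $o_\pm$. The two infinitesimal deformations have independent classes in $H^1(L_0)$, so their wedge product is not identically zero. Hence the $L_a$ cover a non-empty open set $O\subseteq Z\setminus C$.

A compact connected smooth special Lagrangian submanifold of $X$ is $T$-invariant, because the components of $\mu$ are harmonic on it and so constant. If it meets a regular level of $\mu$, it is thus the lift of some $L_{c,b}$, by Corollary 2.3.

Let $\hat z\in\mu^{-1}(0)$ lie over a point $z\in O\cap L_a$. Approximate $\hat z$ by points of smooth fibres of $f$ in regular levels. A subsequence of these fibres gives a limit $L\ni z$ as in Proposition 3.2, and $f$ is constant on the lift of $L$.

If $L$ contained neither of $o_\pm$, it would meet $L_a$ only off $C$, in isolated points of positive index. The approximating tori would then have positive intersection number with $L_a$, which is impossible in $Z$. So $f(\hat z)$ is $f(\hat o_+)$ or $f(\hat o_-)$. Thus two fibres of $f$ cover the $(n+2)$-manifold $\mu^{-1}(0)\cap\pi^{-1}(O)$, and one of them contains an open subset of it. $\bullet$
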